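\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cstar}{$\mathrm{C}^*$}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{Computable $K$-theory for \cstar-algebras: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eagle, Goldbring, McNicholl, and Miller showed that $K_0$ and $K_1$ are
computable functors from computably enumerable presentations of
\cstar-algebras to computably enumerable presentations of abelian groups.
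They also determined which UHF algebras are computably presentable and showed
that all UHF algebras are computably categorical. We give short,
self-contained proofs of their five main theorems. With suitable generators,
the vanishing of a word in $K_0$ or $K_1$ is witnessed by finitely many strict
norm inequalities among rational matrices. The perturbation lemma used for
$K_0$ also extends embeddings of matrix algebras exactly, and this yields
computable categoricity.
\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Glimm \cite{Glimm} on uniformly hyperfinite (UHF) algebras,
classification theorems for \cstar-algebras have relied on invariants that
can be expressed through $K$-theory. It is therefore natural to ask how much
of the $K$-theory of an algebra an algorithm can recover. Farah, Toms, and
T\"ornquist \cite{FTT} proved that $K_0$ and $K_1$ are given by Borel maps.
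The algorithmic question was taken up by Eagle, Goldbring, McNicholl, and
Miller \cite{EGMM}.

In their setting, a separable \cstar-algebra $\bA$ is given by a
\emph{presentation} $\bA^\#$, that is, a sequence of generators. The
presentation is \emph{computably enumerable} (c.e.) when the norms of rational
$*$-polynomials in the generators can be effectively approximated from above,
and \emph{computable} when they can be computed to any precision. The
corresponding notions for groups are recalled in Section~\ref{sec:prelim}.
The purpose of this paper is to give simpler proofs of the following five
results, all of which are due to \cite{EGMM}.

\begin{maintheorem}\label{m:K0}
A computable functor takes each c.e.\ presentation $\bA^\#$ of a unital
\cstar-algebra to a c.e.\ presentation $K_0(\bA^\#)$ of $K_0(\bA)$. For stably
finite $\bA$, the positive cone $K_0(\bA)^+$ is c.e.\ in this presentation.
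\end{maintheorem}

\begin{maintheorem}\label{m:K1}
A computable functor takes each c.e.\ presentation $\bA^\#$ of a unital
\cstar-algebra to a c.e.\ presentation $K_1(\bA^\#)$ of $K_1(\bA)$.
\end{maintheorem}

The groups need not have computable presentations, even when $\bA^\#$ is
computable \cite{EGMM2}. UHF algebras are better behaved.

\begin{maintheorem}\label{m:UHF}
For every computable presentation $\bA^\#$ of a UHF algebra, the presentation
$K_0(\bA^\#)$ is computable, and so is its subset $K_0(\bA)^+$.
\end{maintheorem}

\begin{maintheorem}\label{m:equiv}
For a UHF algebra $\bA$, each of the following conditions implies the others.
\begin{enumerate}
\item $\bA$ is computably presentable.
\item The group $K_0(\bA)$ is computably presentable.
\item The group $K_0(\bA)$ admits a c.e.\ presentation.
\item $\bA$ has a lower semicomputable supernatural number.
\end{enumerate}
\end{maintheorem}

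\begin{maintheorem}\label{m:cat}
Between any two computable presentations of a UHF algebra there is a
computable $*$-isomorphism.
\end{maintheorem}

The proof of Main Theorem~\ref{m:K0} in \cite{EGMM} has several layers. It
obtains matrix norms from a theorem on tensor products, finds computable
projections through computable weak stability and c.e.\ closed sets, and
detects equivalence by chains of balls along homotopies. It then presents the
Murray--von Neumann semigroup and effectivizes the Grothendieck construction.
Our proof never computes a projection. The generators are the self-adjoint
rational matrices $a$ with $\norm{a^2-a}<1/12$, and the relations are described
outright by formula \eqref{eq:K0}. Apart from the definition of $K_0$, the
argument uses only the \cstar-identity and the continuous functional calculus.

The remaining proofs shorten as well. We compute $K_1$ from invertible
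matrices, with no suspensions and no reference to $K_0$; a direct approach of
this kind was suggested at the end of \cite[Section~3]{EGMM}. Main
Theorem~\ref{m:UHF} reduces to an observation about subgroups of $\Q$, so the
trace need not be computed. For Main Theorem~\ref{m:cat}, the construction in
\cite{EGMM} produces approximately nested matrix algebras, corrects all of them
at every stage, and controls the accumulated errors. The later treatment of AF
algebras \cite{EGM} rests on an effective form of Glimm's perturbation lemma.
We extend each embedding exactly, so nothing is ever corrected and Glimm's
lemma is not needed in any form.

Several ingredients are borrowed. The closest precedent is
\cite[Section~3.3]{FTT}, where the equivalence of two projections, taken from
a Borel-selected dense sequence, is tested by a single approximate partial
isometry. Lemma~\ref{l:test} is that test, applied to rational almost
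projections so that no selection is required. Representing $K$-theory by almost
projections and by approximately inverse pairs is familiar from quantitative
$K$-theory \cite{OY,Chung}. Lemma~\ref{l:norm} is an application of the spectral
radius formula. Lemmas~\ref{l:polar} and~\ref{l:extend} are standard operator
algebra arguments, and Lemma~\ref{l:rank} is a standard argument about groups of
rank one, in the tradition of Mal'cev \cite{Malcev}. We prove all of these.

Section~\ref{sec:prelim} fixes terminology and treats matrix norms.
Sections~\ref{sec:K0} and~\ref{sec:K1} prove Main Theorems~\ref{m:K0}
and~\ref{m:K1}, and Section~\ref{sec:UHF} proves the other three. An appendix,
on which no proof depends, compares our functor $K_0$ with the original one.
Our references for $K$-theory are \cite{Blackadar,RLL}. Only separable
\cstar-algebras are given presentations.

\section{Preliminaries}\label{sec:prelim}

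\subsection{Presentations of \cstar-algebras and groups}

We use the definitions of \cite{EGMM}. The terms of the generating sequence
$\bA^\#$ are its \emph{special points}. Evaluating a $*$-polynomial over
$\Q(i)$ without constant term at special points gives a \emph{rational point}.
Rational points are dense in $\bA$, and algorithms handle them through the
polynomials that define them.

\begin{definition}
The presentation $\bA^\#$ is \emph{c.e.}\ if from a rational point $a$ one can
compute a decreasing sequence of rationals with limit $\norm a$. It is
\emph{computable} if from $a$ and $k$ one can compute $\norm a$ to within
$2^{-k}$. An element of $\bA$ is a \emph{computable point} if from $k$ one can
compute a rational point within $2^{-k}$ of it. A $*$-homomorphism is
\emph{computable} if it sends rational points to computable points, uniformly.
\end{definition}

Let $F_\omega$ be the free group on $x_0,x_1,\ldots$.

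\begin{definition}
A \emph{presentation} of an abelian group $G$ is an epimorphism
$\nu:F_\omega\to G$, and a word $w$ is a \emph{label} of $\nu(w)$. A set
$X\subseteq G$ is \emph{c.e.}\ (resp.\ \emph{computable}) if $\nu^{-1}(X)$ is.
The presentation is \emph{c.e.}\ (resp.\ \emph{computable}) if $\nu^{-1}(0)$ is,
or equivalently if the relation $\nu(w)=\nu(w')$ is. A homomorphism of presented
groups is \emph{computable} if from a label of an element one can compute a
label of its image.
\end{definition}

To compute a homomorphism, it is enough to compute a label for the image of
each $\nu(x_i)$. An \emph{index} of any of the objects above is a code for the
relevant algorithm. Presentations are always supplied with an index, and a
functor is \emph{computable} if indices for its values on objects and morphisms
can be computed from indices for its arguments.

\subsection{Matrix amplifications}

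A rectangular matrix over $\bA$ is \emph{rational} (resp.\ \emph{computable})
if its entries are. Its norm is the \cstar-norm of the square matrix obtained
by padding it with zeros. Sums, products, and adjoints of rational matrices are
calculated formally. If $\bA^\#$ is c.e., these operations are also effective
on computable matrices, since upper bounds for the norms of the entries are
available.

\begin{lemma}\label{l:norm}
If $\bA^\#$ is c.e., then the relation $\norm x<r$, for computable matrices $x$
and rationals $r>0$, is semidecidable, uniformly in the indices.
\end{lemma}

\begin{proof}
For $y\in M_n(\bA)$, put $\norm y_1=\sum_{i,j}\norm{y_{ij}}$, so that
$\norm y\le\norm y_1\le n^2\norm y$. Since $\norm{(x^*x)^k}=\norm x^{2k}$,
every $x\in M_n(\bA)$ satisfies
\begin{equation}\label{eq:norm}
\norm x\le\norm{(x^*x)^k}_1^{1/(2k)}\le n^{1/k}\norm x\qquad(k\ge1).
\end{equation}
Thus $\norm x<r$ if and only if $\norm{(x^*x)^k}_1<r^{2k}$ for some $k$. For
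rational $x$, this is a c.e.\ condition. For computable $x$, compute rational
matrices $y_j$ with $\norm{x-y_j}<2^{-j}$. Then $\norm x<r$ if and only if
$\norm{y_j}<r-2^{-j}$ for some $j$.
\end{proof}

We may therefore search for solutions of finite systems of such inequalities,
and we do so without further comment.

\section{Computing $K_0$}\label{sec:K0}

Until Subsection~\ref{ss:nonunital}, the algebra $\bA$ is unital. For
projections $p,q$ in matrix algebras over $\bA$, write $p\sim q$ if $u^*u=p$
and $uu^*=q$ for some rectangular matrix $u$. The group $K_0(\bA)$ is generated
by the classes $[p]$, with $[p\oplus q]=[p]+[q]$, and
\begin{equation}\label{eq:stable}
[p]=[q]\iff p\oplus r\sim q\oplus r\text{ for some projection }r;
\end{equation}
see \cite[Proposition~3.1.7]{RLL}. The set of all classes $[p]$ is
$K_0(\bA)^+$. A $*$-homomorphism $\phi$, unital or not, acts by
$K_0(\phi)[p]=[\phi(p)]$.

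\subsection{Murray--von Neumann equivalence}

\begin{lemma}\label{l:polar}
Let $p,q$ be projections and $v$ a matrix with $\norm{v^*v-p}<1/2$ and
$\norm{vv^*-q}<1/2$. Put $x=qvp$ and $z=p-x^*x$. Then $\norm z<1$, and
\[
u=U(p,q,v):=x(1-z)^{-1/2}
\]
satisfies $u^*u=p$ and $uu^*=q$. In particular, taking $v=p$, projections at
distance less than $1/2$ are equivalent.
\end{lemma}

\begin{proof}
We have $z=p(p-v^*v)p+pv^*(1-q)vp$, and the \cstar-identity gives
\[
\norm{v^*(1-q)v}=\norm{(1-q)vv^*(1-q)}=\norm{(1-q)(vv^*-q)(1-q)}<1/2.
\]
Hence $\norm z<1$, and by symmetry $\norm{q-xx^*}<1$. Since $pz=zp=z$, we have
$x^*x=p(1-z)$ and so $u^*u=p$. Thus $u$ is a partial isometry with $qu=u$, and
$r=q-uu^*$ is a projection below $q$ with $ru=0$. Then $rx=0$, so the
projection $r=r(q-xx^*)$ has norm less than $1$. Therefore $r=0$.
\end{proof}

\begin{definition}
An \emph{almost projection} is a self-adjoint matrix $a$ with
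$\norm{a^2-a}<1/12$. It is \emph{rational} if it is given in the form $b+b^*$
with $b$ a rational matrix.
\end{definition}

The form $b+b^*$ spares us from testing self-adjointness. As the inequality is
strict, the rational almost projections are dense among all almost projections.

Let $\chi$ be the characteristic function of $(1/2,\infty)$. Every real $t$
satisfies $|t-\chi(t)|\le2|t^2-t|$. So if $a$ is an almost projection, then
$\chi$ is continuous on its spectrum and $\chi(a)$ is a projection with
$\norm{a-\chi(a)}<1/6$. The map $a\mapsto\chi(a)$ fixes projections and commutes
with $\oplus$ and with $*$-homomorphisms. By the last assertion of
Lemma~\ref{l:polar}, almost projections $a,b$ of the same size satisfy
\begin{equation}\label{eq:close}
\norm{a-b}<1/6\implies\chi(a)\sim\chi(b).
\end{equation}

\begin{lemma}\label{l:test}
Let $a,b$ be almost projections. Then $\chi(a)\sim\chi(b)$ if and only if some
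rational matrix $v$ satisfies $\norm{v^*v-a}<1/3$ and $\norm{vv^*-b}<1/3$.
\end{lemma}

\begin{proof}
If $u^*u=\chi(a)$ and $uu^*=\chi(b)$, then any rational $v$ close enough to $u$
will do. The converse is Lemma~\ref{l:polar}, because $1/3+1/6=1/2$.
\end{proof}

\subsection{The $K_0$ group}

\begin{proof}[Proof of Main Theorem~\ref{m:K0}]
Use Lemma~\ref{l:norm} to list the rational almost projections of all sizes as
$a_0,a_1,\ldots$, and define $\nu:F_\omega\to K_0(\bA)$ by
$\nu(x_i)=[\chi(a_i)]$. By density and \eqref{eq:close}, every projection is
equivalent to some $\chi(a_i)$. Hence $\nu$ is onto, and we let $K_0(\bA^\#)$ be
this presentation.

For a word $w$, let $a_w^+$ be the direct sum having one summand $a_i$ for each
occurrence of a letter $x_i$ in $w$. Define $a_w^-$ in the same way from the
letters $x_i^{-1}$. (An empty sum is the $1\times1$ zero matrix.) These are
rational almost projections, and $\nu(w)=[\chi(a_w^+)]-[\chi(a_w^-)]$. By
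\eqref{eq:stable} and Lemma~\ref{l:test}, we have $\nu(w)=0$ if and only if
there are $j\in\N$ and a rational matrix $v$ with
\begin{equation}\label{eq:K0}
\norm{v^*v-(a_w^+\oplus a_j)}<1/3\quad\text{and}\quad
\norm{vv^*-(a_w^-\oplus a_j)}<1/3.
\end{equation}
So the presentation is c.e. The set $K_0(\bA)^+$ is c.e.\ too, since it
contains $\nu(w)$ exactly when $\nu(wx_i^{-1})=0$ for some $i$.

Now let $\phi:\bA^\#\to\bB^\#$ be a computable $*$-homomorphism between c.e.\
presentations, and let $b_0,b_1,\ldots$ be the list for $\bB^\#$. Each
$\phi(a_i)$ is a computable almost projection, so a search finds $j$ with
$\norm{\phi(a_i)-b_j}<1/6$. By \eqref{eq:close},
\[
K_0(\phi)[\chi(a_i)]=[\chi(\phi(a_i))]=[\chi(b_j)].
\]
Thus $K_0(\phi)$ is computable. Every step is uniform in the indices, and the
functor laws hold because $K_0(\phi)$ is the usual induced map.
\end{proof}

\subsection{Non-unital \cstar-algebras}\label{ss:nonunital}

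The extension to arbitrary $\bA$ given in \cite{EGMM} is not needed below, but
it follows quickly. Present the unitization $\widetilde\bA$ by adding its unit
to the special points. Since
$\norm{a+\lambda1}\le\norm a+|\lambda|\le3\norm{a+\lambda1}$, we may measure
entries by $\norm a+|\lambda|$ in the proof of Lemma~\ref{l:norm}, replacing
$n^2$ by $3n^2$. Hence this presentation is c.e. Let $\nu$ be the resulting
presentation of $K_0(\widetilde\bA)$.

The $*$-homomorphism $s(a+\lambda1)=\lambda1$ is computable and idempotent, and
$K_0(\bA)=\ker K_0(s)$ is the range of $\mathrm{id}-K_0(s)$. Therefore
$(\mathrm{id}-K_0(s))\circ\nu$ is a c.e.\ presentation of $K_0(\bA)$. The
unitization $\widetilde\phi$ of a morphism commutes with $s$, so the map on
words that computes $K_0(\widetilde\phi)$ also computes $K_0(\phi)$.

\section{Computing $K_1$}\label{sec:K1}

Here $\bA$ may be unital or not. Let $M_\infty(\bA)=\bigcup_nM_n(\bA)$, with
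matrices padded by zeros, and let $1$ be a formally adjoined unit. Let $G$ be
the group of invertible elements of the monoid $1+M_\infty(\bA)$. Let $G^0$
consist of those that are joined to $1$ by a path of invertibles in some
$1+M_n(\bA)$. Then $K_1(\bA)$ is the abelian group $G/G^0$, and
$K_1(\phi)[g]=[\phi(g)]$, where $\phi(1+a)=1+\phi(a)$; see
\cite[Section~8.1]{Blackadar}.

The elements of $G^0$ are exactly the finite products of elements
$c\in1+M_\infty(\bA)$ with $\norm{c-1}<1$. Indeed, the segment from $1$ to such
a $c$ consists of invertibles. Conversely, a fine subdivision of a path $(g_t)$
starting at $1$ expresses its endpoint as a product of such elements
$g_{t_i}^{-1}g_{t_{i+1}}$.

\begin{proof}[Proof of Main Theorem~\ref{m:K1}]
Call $1+a$ \emph{rational} if $a$ is. List as $(g_0,h_0),(g_1,h_1),\ldots$ all
pairs of rational elements with
\[
\norm{gh-1}<1\quad\text{and}\quad\norm{hg-1}<1.
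\]
This can be done effectively, as $gh-1$ and $hg-1$ are rational matrices over
$\bA$. For such a pair, $gh$ and $hg$ lie in $G^0$, so $g,h\in G$ and
$[h]=-[g]$. For every $g\in G$ there are listed pairs arbitrarily close to
$(g,g^{-1})$. Hence some $j$ satisfies
\begin{equation}\label{eq:K1}
\norm{gh_j-1}<1,
\end{equation}
and any such $j$ has $[g]=-[h_j]=[g_j]$. Thus $\nu(x_i)=[g_i]$ defines a
presentation $K_1(\bA^\#)$ of $K_1(\bA)$.

For a word $w$, let $g_w$ be the product obtained by substituting $g_i$ for
$x_i$ and $h_i$ for $x_i^{-1}$, so that $\nu(w)=[g_w]$. We claim that
$\nu(w)=0$ if and only if there are rational $c_1,\ldots,c_k$ with
\[
\max_i\norm{c_i-1}<1\quad\text{and}\quad\norm{g_wc_1\cdots c_k-1}<1.
\]
These inequalities put each $c_i$ and $g_wc_1\cdots c_k$ in $G^0$, and hence
$g_w$ as well. Conversely, if $g_w\in G^0$, write $g_w^{-1}$ as a product of
elements at distance less than $1$ from $1$, and approximate the factors by
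rational elements. This proves the claim, so the presentation is c.e.

Finally, given a computable $\phi:\bA^\#\to\bB^\#$, we find a label $x_j$ for
$K_1(\phi)[g_i]$ by searching in $\bB^\#$ for a solution of \eqref{eq:K1} with
$g=\phi(g_i)$. Again, every step is uniform.
\end{proof}

\section{UHF algebras}\label{sec:UHF}

\subsection{$K$-theory and supernatural numbers}

Throughout this section, $\bA$ is a UHF algebra, that is, the limit of a
sequence of algebras $M_{n_j}(\C)$ under unital embeddings. Let $D$ be the set
of positive integers that divide some $n_j$. It is closed under divisors and
least common multiples. The \emph{supernatural number} of $\bA$ is the function
on primes given by $\epsilon(p)=\sup\{m:p^m\in D\}$. It is \emph{lower
semicomputable} if it is the pointwise limit of a nondecreasing, uniformly
computable sequence of $\N$-valued functions $h_j$.

This happens exactly when $D$ is c.e. Given the $h_j$, a number
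$\prod p^{m_p}$ lies in $D$ if and only if, for some $j$, we have
$m_p\le h_j(p)$ for all its prime factors. Given an enumeration of $D$, let
$h_j(p)$ be the largest exponent of $p$ among the first $j+1$ numbers
enumerated.

It is convenient to place all matrix algebras on one Hilbert space. Let
$\bM_n\cong M_n(\C)$ be the algebra of operators $x\oplus x\oplus\cdots$ on
$\ell^2(\N)$ with $x\in M_n(\C)$. Its matrix units $e^n_{r,s}$, for
$0\le r,s<n$, satisfy
\begin{equation}\label{eq:units}
e^n_{r,s}=\sum_{i<k}e^{nk}_{r+in,\,s+in},
\end{equation}
so $\bM_n\subseteq\bM_{nk}$. Let $\bM_D$ be the norm closure of the directed
union $\bigcup_{n\in D}\bM_n$. We use the following classical facts; see
\cite{Glimm} and \cite[Chapter~7]{RLL}.

\begin{fact}\label{f:UHF}
The algebra $\bA$ is isomorphic to $\bM_D$. It has a unique tracial state, and
projections of equal trace are equivalent. The trace identifies $K_0(\bA)$ with
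the group $\{m/n:m\in\Z,\ n\in D\}$, and $K_0(\bA)^+$ with the nonnegative part
of this group.
\end{fact}

\subsection{Computability of $K$-theory}

\begin{lemma}\label{l:rank}
If $\nu$ is a c.e.\ presentation of a subgroup of $\Q$ containing $1$, then
$\nu$ is computable as a function from $F_\omega$ to $\Q$.
\end{lemma}

\begin{proof}
Fix a label $w_1$ of $1$. Given $w$, search for integers $m$ and $n>0$ with
$\nu(w^nw_1^{-m})=0$. Such integers exist, and $\nu(w)=m/n$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{m:UHF}]
By Fact~\ref{f:UHF} and Lemma~\ref{l:rank}, the conditions $\nu(w)=0$ and
$\nu(w)\ge0$ are decidable in \emph{every} c.e.\ presentation $\nu$ of
$K_0(\bA)$. This applies to $K_0(\bA^\#)$ by Main Theorem~\ref{m:K0}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{m:equiv}]
Main Theorem~\ref{m:UHF} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is
trivial. If $\nu$ is a c.e.\ presentation of $K_0(\bA)\subseteq\Q$, then
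$D=\{n:\nu(w)=1/n\text{ for some }w\}$ is c.e.\ by Lemma~\ref{l:rank}. This
gives (3)$\Rightarrow$(4).

For (4)$\Rightarrow$(1), let $\bM_D^\#$ be the presentation of $\bM_D$ obtained
by effectively listing the $e^n_{r,s}$ with $n\in D$. By \eqref{eq:units}, each
rational point can be effectively rewritten as a matrix over $\Q(i)$ in a single
$\bM_n$. The norm of such a matrix is computable, for instance by
\eqref{eq:norm}. So $\bM_D^\#$ is computable, and $\bM_D\cong\bA$.
\end{proof}

\subsection{Computable categoricity}

Fix a computable presentation $\bA^\#$. We will build a computable isomorphism
from $\bM_D^\#$ to $\bA^\#$, one matrix algebra at a time. The first lemma,
which involves no computability, shows that no choice made along the way can
obstruct the construction.

\begin{lemma}\label{l:extend}
For $n\in D$, every unital embedding $\phi:\bM_n\to\bA$ extends to an
isomorphism $\bM_D\to\bA$.
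\end{lemma}

\begin{proof}
Take any isomorphism $\alpha:\bM_D\to\bA$. Both $\alpha(e^n_{0,0})$ and
$\phi(e^n_{0,0})$ have trace $1/n$, so there is $v\in\bA$ with
$v^*v=\alpha(e^n_{0,0})$ and $vv^*=\phi(e^n_{0,0})$. Then
$u=\sum_{r<n}\phi(e^n_{r,0})v\alpha(e^n_{0,r})$ is a unitary with
$u\alpha(e^n_{r,s})=\phi(e^n_{r,s})u$. So $u\alpha(\cdot)u^*$ extends $\phi$.
\end{proof}

Next we note that the two operations of Section~\ref{sec:K0} are given by a
power series. This is all that we need of the computable functional calculus,
which is developed in \cite{EM}.

\begin{lemma}\label{l:series}
The maps $U$ and $\chi$ are continuous, and they take computable arguments to
computable values, uniformly. In particular, $1_\bA$ is a computable point.
\end{lemma}

\begin{proof}
For $\norm z<1$ we have $(1-z)^{-1/2}=1+\sum_{j\ge1}c_jz^j$, where
$c_j=\binom{2j}{j}4^{-j}\le1$. With $x$ and $z$ as in Lemma~\ref{l:polar}, this
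gives $U(p,q,v)=x+\sum_{j\ge1}c_jxz^j$. For an almost projection $a$, put
instead $z=4(a-a^2)$. Then $(2a-1)^2=1-z$, so
$2\chi(a)-1=(2a-1)(1-z)^{-1/2}$, that is,
\[
\chi(a)=a+\sum_{j\ge1}c_j\bigl(az^j-\tfrac12z^j\bigr).
\]
Neither series involves the unit. Both converge locally uniformly, and a search
for a rational $\theta$ with $\norm z<\theta<1$ gives an effective geometric
bound on their tails. Finally, $1_\bA=\chi(a)$ for any rational almost
projection $a$ with $\norm{a-1_\bA}<1/2$.
\end{proof}

The computability of the unit was shown for stably finite algebras in
\cite{EGMM}, and in general by Cisneros and Eagle \cite[Appendix]{Eagle}. Note
that an embedding of $\bM_n$ is computable exactly when the images of the
$e^n_{r,s}$ are computable points.

\begin{lemma}\label{l:dense}
Given a computable unital embedding $\phi:\bM_n\to\bA$ and $k\ge1$, one can
uniformly enumerate a set of computable embeddings $\bM_{nk}\to\bA$ extending
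$\phi$ that is dense among all embeddings $\bM_{nk}\to\bA$ extending $\phi$.
\end{lemma}

\begin{proof}
Put $q=\phi(e^n_{0,0})$. Let $f\in\bA$ be a projection and
$u=(u_0,\ldots,u_{k-1})$ a row over $\bA$ such that
\begin{equation}\label{eq:row}
u^*u=f^{\oplus k}\quad\text{and}\quad uu^*=q.
\end{equation}
Then $u_i^*u_j=\delta_{ij}f$ and $qu_i=u_i=u_if$. So the elements
$y_{r+in}=\phi(e^n_{r,0})u_i$, for $r<n$ and $i<k$, satisfy
$y_l^*y_m=\delta_{lm}f$ and $y_lf=y_l$. It follows that
$\psi_u(e^{nk}_{l,m})=y_ly_m^*$ defines a $*$-homomorphism $\bM_{nk}\to\bA$. By
\eqref{eq:units},
\[
\psi_u(e^n_{r,s})=\phi(e^n_{r,0})\,uu^*\,\phi(e^n_{0,s})=\phi(e^n_{r,s}).
\]
Thus $\psi_u$ extends $\phi$, and it is injective because $\bM_{nk}$ is simple.
Every extension $\psi$ has this form: the elements $f=\psi(e^{nk}_{0,0})$ and
$u_i=\psi(e^{nk}_{in,0})$ satisfy \eqref{eq:row} and give
$y_l=\psi(e^{nk}_{l,0})$.

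Now enumerate the pairs consisting of a rational almost projection $a\in\bA$
and a rational row $v$ such that
\[
\norm{v^*v-\chi(a)^{\oplus k}}<1/2\quad\text{and}\quad\norm{vv^*-q}<1/2.
\]
For each pair, $u'=U(\chi(a)^{\oplus k},q,v)$ is a computable row satisfying
\eqref{eq:row} with $f=\chi(a)$, by Lemmas~\ref{l:polar} and~\ref{l:series}. We
output $\psi_{u'}$. To see density, let $(f,u)$ satisfy \eqref{eq:row}, and let
rational pairs $(a,v)$ tend to $(f,u)$. By continuity, these pairs eventually
satisfy both inequalities, and $u'\to U(f^{\oplus k},q,u)=u$. Hence
$\psi_{u'}\to\psi_u$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{m:cat}]
By Main Theorem~\ref{m:equiv}, we can effectively list $D$ as $d_0,d_1,\ldots$.
List the rational points of $\bA^\#$ as $\rho_0,\rho_1,\ldots$. We construct
computable unital embeddings $\phi_j:\bM_{m_j}\to\bA$, starting with $m_0=1$
and $\phi_0(1)=1_\bA$. Given $\phi_j$, search for a common multiple
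$m_{j+1}\in D$ of $m_j$ and $d_j$, an extension $\phi_{j+1}$ of $\phi_j$ to
$\bM_{m_{j+1}}$ enumerated by Lemma~\ref{l:dense}, and matrices
$b_0,\ldots,b_j\in\bM_{m_{j+1}}$ over $\Q(i)$, such that
\begin{equation}\label{eq:onto}
\norm{\phi_{j+1}(b_i)-\rho_i}<2^{-j}\qquad(i\le j).
\end{equation}
The search ends. Indeed, $\phi_j$ extends to an isomorphism $\bM_D\to\bA$ by
Lemma~\ref{l:extend}. For suitable $m_{j+1}$ and $b_i$, the restriction of this
isomorphism to $\bM_{m_{j+1}}$ satisfies \eqref{eq:onto}, and then so does any
enumerated extension close enough to that restriction.

The union of the $\phi_j$ is an isometric $*$-homomorphism on
$\bigcup_{n\in D}\bM_n$, so it extends to an embedding $\Phi:\bM_D\to\bA$. The
range of $\Phi$ is closed, so by \eqref{eq:onto} it is all of $\bA$. The map
$\Phi$ is computable, because for each rational point of $\bM_D^\#$ we can find
an $\bM_{m_j}$ containing it. Its inverse is computable too: given $\rho_i$ and
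$k$, search for a rational point $b$ with $\norm{\Phi(b)-\rho_i}<2^{-k}$.

Thus every computable presentation of $\bA$ is computably isomorphic to the
one fixed presentation $\bM_D^\#$. Composing two such isomorphisms completes
the proof.
\end{proof}

\appendix
\section{Remarks on the functor $K_0$}

Our presentation of $K_0(\bA)$ is computably isomorphic to that of
\cite{EGMM}. By \cite[Section~5]{Eagle}, the latter is characterized up to
computable isomorphism by two properties: from a computable projection one can
find a label of its class, and from a label one can find computable projections
$p,q$ such that the labelled element is $[p]-[q]$. Ours has the first property
by \eqref{eq:close}. It has the second with $p=\chi(a_w^+)$ and
$q=\chi(a_w^-)$, because the proof of Lemma~\ref{l:series} applies to any c.e.\
presentation of a unital algebra.

Both constructions use an enumeration that depends on the index supplied with
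$\bA^\#$. Applying functoriality to the identity map shows that different
indices give computably isomorphic results. No construction can avoid this
dependence. To see why, present $C[0,1]$ by the functions $1$ and $t$, and
present $\C^2$ by their restrictions to $\{0,1\}$. The $K_0$ groups are $\Z$ and
$\Z^2$. If the group presentations did not depend on the index, some word $w$
would vanish in the first but not in the second, since $\Z^2$ is not a quotient
of $\Z$. By the recursion theorem, there is an index $e$ that approximates the
norms of $C[0,1]$ from above until $w$ is seen to vanish in the presentation
computed from $e$, and afterwards lowers its bounds to the norms of $\C^2$. If
$w$ is never seen to vanish, then $e$ presents $C[0,1]$, and otherwise $e$
presents $\C^2$. Either case contradicts the choice of $w$.

\end{document}
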